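\documentclass[]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\BRV}{\mathrm{BRV}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A corona theorem for symbols of integral operators]
{A corona theorem for the symbols of integral operators acting on $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $g$ analytic on the unit disk, let $T_gf(z)=\int_0^z f(t)g'(t)\,dt$. The symbols $g$ for which $T_g$ is bounded on $H^\infty$ form an algebra. We prove the corona theorem for this algebra, with solutions whose derivatives are dominated pointwise by the derivatives of the data. It follows that the corona theorem holds in every algebra of bounded analytic functions that is defined by a size condition on the derivative alone, for instance in the algebra of functions of bounded radial variation. The proof rests on a sharp substitute for the false conjecture that all these symbols have bounded radial variation: on each radius, a symbol is the sum of a function of bounded variation and a function whose square has bounded variation.
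\end{abstract}
\maketitle

\section{Introduction}

Write $\D$ for the open unit disk, $H^\infty$ for the algebra of bounded analytic functions on $\D$, and $A$ for the disk algebra. A function $g$ analytic on $\D$ is the symbol of the integral operator
$$T_gf(z)=\int_0^z f(t)g'(t)\,dt,\qquad z\in\D.$$
As in \cite{AJS}, $T[X]$ and $T_o[X]$ denote the sets of symbols for which $T_g$ is bounded, respectively compact, on a space $X$. Differentiation verifies the identities
\begin{equation}\label{ident}
g_1g_2=g_1(0)g_2(0)+T_{g_1}g_2+T_{g_2}g_1,\qquad T_{T_gh}f=T_g(hf).
\end{equation}

For $1\le p<\infty$ the set $T[H^p]$ is BMOA, by theorems of Pommerenke \cite{Pom} and of Aleman and Siskakis \cite{AS}. The case $p=\infty$ was taken up by Anderson, Jovovic and Smith \cite{AJS}. They showed that $T[H^\infty]$ is a non-closed subalgebra of $H^\infty$ which contains the class
$$\BRV=\Big\{g:\ \sup_\theta V(g,\theta)<\infty\Big\},\qquad V(g,\theta)=\int_0^1|g'(re^{i\theta})|\,dr,$$
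and they asked whether $T[H^\infty]=\BRV$. Smith, Stolyarov and Volberg \cite{SSV} proved that the two classes contain the same univalent functions. Their paper also presents an example, found by Nazarov, Ivanisvili, Logunov and Stolyarov, which shows that the classes differ. Contreras, Pel\'aez, Pommerenke and R\"atty\"a \cite{CPPR} described $T[H^\infty]$ by duality, in terms of Cauchy transforms.

A basic question about any algebra of bounded analytic functions is whether Carleson's corona theorem \cite{Car} holds in it. The answer is known for many algebras of smooth functions and of multipliers; see for example \cite{Tol2,NX}. The usual method is to solve a $\bar\partial$-equation with estimates in the norm of the algebra, and it depends on having a workable formula for that norm. As far as we know, the question has not been settled for $T[H^\infty]$, or even for $\BRV$.

In this paper we settle it for both. Suppose that $f_1,\dots,f_n\in T[H^\infty]$ and that $\sum|f_j|^2$ is bounded below on $\D$. We find $g_1,\dots,g_n\in T[H^\infty]$ and a constant $M$ such that
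\begin{equation}\label{main}
\sum_j f_jg_j=1\qquad\text{and}\qquad \sum_j|g_j'(z)|^2\le M\sum_j|f_j'(z)|^2,\quad z\in\D.
\end{equation}
The bounds are explicit and do not depend on $n$ (Corollary \ref{bounds}). The solutions lie in every \emph{solid} space that contains the data, meaning a linear space of bounded analytic functions that is stable under decreasing the modulus of the derivative. The largest solid space is $T[H^\infty]$, so one obtains the corona theorem for all of them at once, in matrix form (Theorem \ref{corona}). The same method shows that the maximal ideal space of $T[A]$ is the closed disk (Theorem \ref{TA}).

We start from Carleson's solution and use it as a coefficient in a linear differential equation that preserves the identity $\sum f_jg_j=1$. The difficulty is to show that the solutions of this equation are bounded. For data in $\BRV$ this is Gronwall's inequality. For general data we prove that on each radius a symbol in $T[H^\infty]$ splits as $U+E$, where $U$ and $E^2$ have bounded variation (Theorem \ref{split}). This gives a Gronwall inequality for $T[H^\infty]$ (Theorem \ref{gronwall}), in which the norm enters quadratically. It also shows that every symbol has uniformly bounded quadratic variation on radii (Corollary \ref{quad}). The exponent $2$ is best possible in both results (Proposition \ref{sharp}). Along the way we answer the question in \cite[\S4]{AJS} about the Blaschke product with zeros $1-1/k^2$ (Proposition \ref{blaschke}). We do not characterize $T[H^\infty]$, and the proofs do not require a characterization. The last section lists some problems that we could not solve.

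The letters $C$ and $c$ stand for positive absolute constants, which may change from line to line.

\section{Radial variation in $T[H^\infty]$}

We need matrix symbols. For $X$ in the space $M_n$ of complex $n\times n$ matrices, let $|X|$ be the operator norm and $|X|_1$ the trace norm, so that
$$|X|=\max\{|\tr(\Lambda X)|:\ |\Lambda|_1\le1\}.$$
For an analytic function $G:\D\to M_n$, put
$$[G]=\sup\left|\int_0^z \tr\big(F(t)G'(t)\big)\,dt\right|,$$
where the supremum is over $z\in\D$ and over all analytic $F:\D\to M_n$ with $|F|_1\le1$. If $n=1$, then $[g]=\|T_g\|$. In general $[G]$ is finite exactly when the entries of $G$ are in $T[H^\infty]$. The definition makes sense on any simply connected domain containing $0$, and it is invariant under conformal maps that fix $0$.

It is convenient to begin in the strip $S=\{x+iy:\ |y|<1\}$. There the boundedness of a symbol makes its high frequencies small in $L^\infty(\R)$, while the boundedness of the operator limits their growth in $L^1(\R)$.

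\begin{lem}\label{pieces}
Let $G:S\to M_n$ be analytic, with $G(0)=0$ and $K=[G]<\infty$. There are smooth functions $G_m$, $m\in\Z$, with $G=\sum G_m$ on $\R$, and a function $\tau\ge0$ with
$$\sup_\R\tau\le CK,\qquad \int_\R\tau(x)\,dx\le CK,$$
such that for all $x\in\R$ and $m\in\Z$,
\begin{align}
|G_m(x)|&\le CKe^{-|m|}, & |G_m'(x)|&\le CK(1+|m|)e^{-|m|},\label{decay}\\
|m|\,|G_m(x)|&\le e^{|m|}\tau(x), & |G_m'(x)|&\le e^{|m|}\tau(x).\label{growth}
\end{align}
\end{lem}

\begin{proof}
Constant test functions $F$ show that $|G|\le K$ on $S$. By Cauchy's estimate, $|G'|\le K$ on $\R$. The definition of $K$ also gives
\begin{equation}\label{test}
\left|\int_a^b\tr\big(F(t)G'(t)\big)\,dt\right|\le 2K\sup_S|F|_1,\qquad -\infty<a<b<\infty,
\end{equation}
for $F$ analytic on $S$.

Fix a smooth function $\eta$, supported in $[-3/4,3/4]$, with $\sum_m\eta(\xi-m)=1$. Define entire functions by
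$$k_m(z)=\frac1{2\pi}\int_\R\eta(\xi-m)e^{i\xi z}\,d\xi,\qquad
l_m(z)=\frac1{2\pi}\int_\R\frac{|m|}{i\xi}\,\eta(\xi-m)e^{i\xi z}\,d\xi,$$
with $l_0=0$. Then $l_m'=|m|k_m$. On the support of $\eta(\xi-m)$, the function $|m|/\xi$ and its first two derivatives are bounded independently of $m$. Two integrations by parts therefore give
\begin{equation}\label{kernels}
|k_m(t+iy)|+|l_m(t+iy)|+\frac{|k_m'(t+iy)|}{1+|m|}\le \frac{Ce^{-my}}{1+t^2},\qquad t\in\R,\ |y|\le1.
\end{equation}

Let $G_m=k_m*G$, the convolution being taken on $\R$. By Cauchy's theorem,
$$G_m(x)=\int_\R k_m(t+iy)\,G(x-t-iy)\,dt,\qquad |y|<1,$$
and the same formula with $k_m'$ in place of $k_m$ gives $G_m'$. Letting $y\to1$ if $m\ge0$, and $y\to-1$ if $m<0$, we obtain \eqref{decay}. In particular, $\sum G_m$ converges uniformly. Its sum is $G$, since it converges to $G$ in the sense of tempered distributions.

We have $G_m'=k_m*G'$ and $|m|G_m=l_m*G'$. So \eqref{growth} holds if we define
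$$\tau(x)=\sup_m\, e^{-|m|}\max\big\{|k_m*G'(x)|,\ |l_m*G'(x)|\big\},$$
and \eqref{decay} shows that $\tau\le CK$.

It remains to estimate the integral of $\tau$. Let $\tau_N$ be the corresponding maximum over $|m|\le N$. For each $x$, choose a kernel $\kappa_x$ from among $e^{-|m|}k_m$ and $e^{-|m|}l_m$, $|m|\le N$, and a matrix $\Lambda(x)$ with $|\Lambda(x)|_1\le1$, so that
$$\operatorname{Re}\tr\big(\Lambda(x)\,(\kappa_x*G')(x)\big)\ge\tfrac12\tau_N(x).$$
The matrices can be taken from a fixed finite set, so the choices can be made measurably. For $R>0$ put
$$F(z)=\int_{-R}^R\Lambda(x)\,\kappa_x(x-z)\,dx.$$
By \eqref{kernels}, $|\kappa_x(t+iy)|\le C/(1+t^2)$ for $|y|\le1$. Hence $F$ is analytic on $S$, with $|F|_1\le C$, and it is integrable on $\R$. Fubini's theorem and \eqref{test} yield
$$\int_{-R}^R\tau_N(x)\,dx\le2\left|\int_\R\tr\big(F(t)G'(t)\big)\,dt\right|\le CK.$$
Now let $N$ and $R$ tend to infinity.
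\end{proof}

Balancing \eqref{decay} against \eqref{growth} gives the following substitute for bounded radial variation.

\begin{thm}\label{split}
Let $G:\D\to M_n$ be analytic with $K=[G]<\infty$, and let $|\zeta|=1$. There are continuously differentiable functions $U$ and $E$ on $(-1,1)$ such that $G(r\zeta)=U(r)+E(r)$ and
$$\int_{-1}^1|U'(r)|\,dr\le CK,\qquad \int_{-1}^1|E(r)|\,|E'(r)|\,dr\le CK^2.$$
\end{thm}

\begin{proof}
The function $\zeta\tanh(\pi z/4)$ maps $S$ conformally onto $\D$, and it maps $\R$ onto the diameter through $\zeta$. The two integrals do not depend on how this diameter is parametrized. So we may work in $S$, and we may assume that $G(0)=0$. In the notation of Lemma \ref{pieces}, let
$$U=G_0,\qquad E=\sum_{m\ne0}G_m.$$
By \eqref{decay}, the series can be differentiated term by term. Since $|U'|\le\tau$, the first estimate holds. For the second it is enough to prove that
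\begin{equation}\label{pointwise}
|E(x)|\,|E'(x)|\le CK\tau(x),\qquad x\in\R.
\end{equation}

If $\tau(x)=0$, then $E(x)=0$ by \eqref{growth}. Suppose that $\tau(x)>0$, and let $N\ge1$ be a real number. Using \eqref{growth} for $|m|\le N$ and \eqref{decay} for $|m|>N$, we get
$$|E(x)|\le\frac CN\big(\tau(x)e^N+KNe^{-N}\big),\qquad
|E'(x)|\le C\big(\tau(x)e^N+KNe^{-N}\big).$$
Let $C_1$ be an absolute constant such that $\tau\le C_1e^{-2}K$. Since $Ne^{-2N}$ decreases from $e^{-2}$ to $0$ on $[1,\infty)$, we can choose $N$ so that $\tau(x)=C_1KNe^{-2N}$. Then both parentheses are at most $CKNe^{-N}$, and
$$|E(x)|\,|E'(x)|\le CK^2Ne^{-2N}\le CK\tau(x).$$
This is \eqref{pointwise}.
\end{proof}

\begin{cor}\label{quad}
If $g\in T[H^\infty]$, $|\zeta|=1$ and $0\le r_0<r_1<\dots<r_k<1$, then
$$\sum_{j=1}^k|g(r_j\zeta)-g(r_{j-1}\zeta)|^2\le C\|T_g\|^2.$$
\end{cor}

\begin{proof}
By Theorem \ref{split}, it suffices to show that $d=|E(b)-E(a)|$ satisfies $d^2\le C\int_a^b|E||E'|$ whenever $a<b$. Let $s$ be the maximum of $|E|$ on $[a,b]$, so that $d\le2s$. If $|E|\ge s/2$ throughout $[a,b]$, then the integral is at least $sd/2\ge d^2/4$. Otherwise $|E|$ takes both values $s/2$ and $s$, and the integral is at least $3s^2/8\ge3d^2/32$.
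\end{proof}

We come to the form of Gronwall's inequality that will be used in \S3. If $G:\D\to M_n$ is analytic, the problem
\begin{equation}\label{ode}
\Theta'=G'\Theta,\qquad \Theta(0)=I,
\end{equation}
has a unique analytic solution on $\D$, and its values are invertible. When $n=1$ the solution is $e^{G-G(0)}$, which is bounded whenever $G$ is. When $n>1$, rapid oscillations of $G$ can accumulate through commutators. We remove them by a substitution close to the identity, as is done in the asymptotic theory of linear systems \cite{HL}. The role of quadratic variation here is also familiar from Lyons' theory of rough paths \cite{Lyo}, although we use no results from that theory.

\begin{thm}\label{gronwall}
If the entries of $G$ are in $T[H^\infty]$, then the solution of \eqref{ode} satisfies
$$|\Theta(z)|+|\Theta(z)^{-1}|\le C\exp\big(C[G]^2\big),\qquad z\in\D.$$
\end{thm}

\begin{proof}
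Let $K=[G]$ and fix $\zeta$ with $|\zeta|=1$. Take $U$ and $E$ from Theorem \ref{split}, and put $Y(r)=\Theta(r\zeta)$. Then $Y'=(U'+E')Y$. Truncate $E$ by setting
$$E_*=\frac{E}{\max\{1,2|E|\}}.$$
Then $|E_*|\le\min\{1/2,|E|\}$. The radial retraction of a normed space onto a ball is $2$-Lipschitz, so $E_*$ is locally Lipschitz and $|E_*'|\le2|E'|$ almost everywhere. On the open set where $|E|<1/2$ we have $E_*'=E'$. Consequently
$$|E'-E_*'|\le6|E|\,|E'|\qquad\text{almost everywhere.}$$

Let $Z=(I-E_*)Y$. Then $|Y|\le2|Z|$, $|Z(0)|\le3/2$, and
$$Z'=\big((I-E_*)U'+(E'-E_*')-E_*E'\big)Y.$$
Hence $|Z'|\le\big(3|U'|+14|E||E'|\big)|Z|$ almost everywhere. The classical Gronwall inequality and Theorem \ref{split} give
$$|\Theta(r\zeta)|\le3\exp\big(C(K+K^2)\big)\le C\exp(CK^2),\qquad 0\le r<1.$$
Finally, the transpose of $\Theta^{-1}$ solves \eqref{ode} with $G$ replaced by $-G^{t}$, and $[-G^t]=[G]$. So $\Theta^{-1}$ satisfies the same bound.
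\end{proof}

The exponent $2$ cannot be lowered in either of the last two results. The functions that show this are a variant of the example in \cite[\S4]{SSV}. We use the fact that $T[H^\infty]$ is a Banach space under the norm $|g(0)|+\|T_g\|$; see \cite[\S2]{CPPR}.

\begin{prop}\label{sharp}
\emph{(i)} For each $p\in[1,2)$ there is $g\in T[H^\infty]$ for which the sums $\sum|g(r_j)-g(r_{j-1})|^p$, $0\le r_0<\dots<r_k<1$, are unbounded.

\emph{(ii)} For each $\lambda>0$ there is an analytic $G:\D\to M_2$ with $[G]\le6\lambda$ for which the solution of \eqref{ode} satisfies $\sup_\D|\Theta|\ge\frac12e^{\lambda^2}$.
\end{prop}

\begin{proof}
Let $N$ be large and let $L=e^{2N}/N$. We work in the rectangle $Q=\{x+iy:\ |x|<L,\ |y|<1\}$, which can be mapped conformally onto $\D$ so that $[0,L)$ corresponds to $[0,1)$. Put
$$u_\pm(z)=e^{-N}e^{\pm iNz}.$$
Join $0$ to a point of $Q$ by going vertically up, then horizontally close to the top side, and then vertically down. The integral of $|u_+'|$ over each vertical segment is at most $1$. As the horizontal segment approaches the top side, its contribution tends to a limit that is at most $LNe^{-2N}=1$. Thus $[u_+]\le3$, and by symmetry $[u_-]\le3$.

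On $[0,L)$ the function $u_+$ has at least $e^{2N}/\pi-1$ consecutive increments of modulus $2e^{-N}$. If $p<2$, the sum of their $p$th powers tends to infinity with $N$. The uniform boundedness principle now gives (i).

For (ii), let
$$G=\lambda\begin{pmatrix}0&u_+\\ iu_-&0\end{pmatrix},\qquad
W=\begin{pmatrix}-iN/2&i\alpha\\ \alpha&iN/2\end{pmatrix},\qquad \alpha=\lambda Ne^{-N}.$$
Then $[G]\le6\lambda$, and the solution of \eqref{ode} is $\Theta(z)=\diag(e^{iNz/2},e^{-iNz/2})\,e^{zW}$. The eigenvalues of $W$ are the square roots of $i\alpha^2-N^2/4$. With $\lambda$ fixed and $N\to\infty$, one of them has real part $(1+o(1))\alpha^2/N$. The diagonal factor is unitary for real $z$, and $L\alpha^2/N=\lambda^2$. Therefore $\sup_{[0,L)}|\Theta|\ge e^{\lambda^2-o(1)}$.
\end{proof}

It was proved in \cite[\S2]{AJS} that an interpolating Blaschke product with positive zeros is not in $T[H^\infty]$. Corollary \ref{quad} gives a quantitative version of this, which we record together with the matching criterion for $\BRV$. Neither is needed later.

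\begin{prop}\label{blaschke}
Let $B$ be a Blaschke product with zeros $0<a_1<a_2<\cdots$, and let $v_k$ be the maximum of $|B|$ on $[a_k,a_{k+1}]$. If $B\in T[H^\infty]$, then $\sum v_k^2<\infty$. Moreover, $B\in\BRV$ if and only if $\sum v_k<\infty$. In particular, the Blaschke product with zeros $1-1/k^2$ is in $\BRV$.
\end{prop}

\begin{proof}
The first assertion is immediate from Corollary \ref{quad}. There is exactly one zero of $B'$ in each interval $(a_k,a_{k+1})$ \cite[\S2]{AJS}, so the variation of $B$ on $[a_1,1)$ equals $2\sum v_k$. For the second assertion we must therefore show that $V(B,\theta)$ is bounded if $V(B,0)<\infty$.

Since $B$ is analytic near the closed sector $1/2\le|\theta|\le\pi$, we may assume that $0<|\theta|<1/2$. From $|B''(z)|\le C(1-|z|)^{-2}$ we get
$$\int_0^{1-|\theta|}|B'(re^{i\theta})|\,dr\le V(B,0)+C|\theta|\int_0^{1-|\theta|}\frac{dr}{(1-r)^2}\le V(B,0)+C.$$
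If $z=re^{i\theta}$ with $r>1-|\theta|$, then $|z-a_k|$ and $|1-a_kz|$ are both comparable to $1-a_k+|\theta|$. Put $N=\sum(1-a_k)(1-a_k+|\theta|)^{-2}$. Then
$$\left|\frac{B'(z)}{B(z)}\right|\le\sum_k\frac{1-a_k^2}{|z-a_k||1-a_kz|}\le CN,$$
and
$$\log\frac1{|B(z)|^2}\ge\sum_k\frac{(1-a_k^2)(1-r^2)}{|1-a_kz|^2}\ge cN(1-r).$$
So $|B'(z)|\le CNe^{-cN(1-r)}$, and the rest of the radius contributes at most $C$.

Finally, let $a_k=1-1/k^2$ for $k\ge2$. If $a_k\le r\le a_{k+1}$ and $k<j\le2k$, then
$$0\le\frac{a_j-r}{1-a_jr}\le1-\frac{1-a_j}{1-r}\le\frac34.$$
Hence $v_k\le(3/4)^k$. The additional zero at the origin, for $k=1$, does not affect membership in $\BRV$.
\end{proof}

\section{The corona theorem in $T[H^\infty]$}

Call a linear subspace $\cA$ of $H^\infty$ \emph{solid} if it contains the constants and
$$T_gh\in\cA\qquad\text{for all } g\in\cA,\ h\in H^\infty.$$
Equivalently, if $g\in\cA$ and an analytic function $u$ satisfies $|u'|\le|g'|$, then $u\in\cA$. We do not assume that $\cA$ carries a topology.

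\begin{prop}\label{solid}
Every solid space is an algebra and is contained in $T[H^\infty]$. The spaces $T[H^\infty]$ and $T_o[H^\infty]$ are solid.
\end{prop}

\begin{proof}
If $\cA$ is solid and $g\in\cA$, then $T_g$ maps $H^\infty$ into itself, so it is bounded by the closed graph theorem. The first identity in \eqref{ident} shows that $\cA$ is an algebra. The second shows that $T[H^\infty]$ and $T_o[H^\infty]$ are solid; they consist of bounded functions because $T_g1=g-g(0)$.
\end{proof}

Other solid spaces are $\BRV$, the space of functions with derivative in $H^1$, and the space of functions whose derivative is uniformly integrable on radii, all of which appear in \cite{AJS}. So is $\{g:\ g'\in L^p(\mu)\}$, for any $p$ and any measure $\mu$ on $\D$ for which this space consists of bounded functions. After a conformal map, so is the space of analytic functions with bounded derivative on any simply connected domain of finite interior diameter.

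\begin{lem}\label{closed}
If $\cA$ is solid and the entries of $G$ are in $\cA$, then so are the entries of $\Theta$ and $\Theta^{-1}$, where $\Theta$ solves \eqref{ode}.
\end{lem}

\begin{proof}
By Proposition \ref{solid} and Theorem \ref{gronwall}, the entries of $\Theta$ and $\Theta^{-1}$ are bounded. Hence $\Theta_{ij}=\delta_{ij}+\sum_kT_{G_{ik}}\Theta_{kj}$ belongs to $\cA$. The equation $(\Theta^{-1})'=-\Theta^{-1}G'$ gives the same conclusion for $\Theta^{-1}$.
\end{proof}

We use the corona theorem for $H^\infty$ in the following form. The first statement is due to Carleson \cite{Car} for $m=1$ and to Fuhrmann \cite{Fuh} in general. The second is due to Rosenblum \cite{Ros} and Tolokonnikov \cite{Tol1}. Rows and columns are given the Euclidean norm, and matrices the operator norm.

\begin{thm}\label{carleson}
Let $f$ be an $m\times n$ matrix with entries in $H^\infty$ such that $ff^*\ge\delta^2I$ on $\D$, where $\delta>0$. Then $fh=I$ for some $n\times m$ matrix $h$ with entries in $H^\infty$. If $m=1$ and $|f|\le1$, then $h$ can be chosen with $|h|\le\kappa(\delta)$, where $\kappa(\delta)$ depends only on $\delta$.
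\end{thm}

Here is our main result. The idea of trivializing a family of matrices by means of a differential equation goes back to Kato's transformation functions \cite[Ch.~II, \S4.2]{Kat}. In our setting it has the advantage that the function $h$ is never differentiated.

\begin{thm}\label{corona}
Let $\cA$ be $T[H^\infty]$ or any other solid space. Let $f$ be an $m\times n$ matrix with entries in $\cA$ such that $ff^*\ge\delta^2I$ on $\D$, where $\delta>0$. Then there is an $n\times n$ matrix $\Theta$, invertible over $\cA$, such that
$$f(z)\Theta(z)=f(0),\qquad z\in\D.$$
Moreover:
\begin{enumerate}
\item[(i)] there are a matrix $g$ with entries in $\cA$ and a constant $M$ such that $fg=I$ and $|g'|\le M|f'|$ on $\D$;
\item[(ii)] $f$ consists of the first $m$ rows of a matrix that is invertible over $\cA$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $h$ from Theorem \ref{carleson} and put
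\begin{equation}\label{defG}
G(z)=-\int_0^z h(t)f'(t)\,dt.
\end{equation}
Its entries $G_{ij}=-\sum_kT_{f_{kj}}h_{ik}$ belong to $\cA$. Let $\Theta$ solve \eqref{ode}. By Lemma \ref{closed}, $\Theta$ is invertible over $\cA$. Since $fh=I$,
$$(f\Theta)'=f'\Theta-fhf'\Theta=0,$$
and so $f\Theta=f(0)$.

The matrix $f(0)$ has rank $m$. Let $g=\Theta b$, where $b=f(0)^*(f(0)f(0)^*)^{-1}$. Then $fg=I$ and
\begin{equation}\label{gprime}
g'=-hf'g.
\end{equation}
As $h$ and $g$ are bounded, (i) follows. For (ii), complete $f(0)$ to an invertible constant matrix $P$. The first $m$ rows of $P\Theta^{-1}$ then form the matrix $f(0)\Theta^{-1}=f$.
\end{proof}

The case $m=1$ is \eqref{main}, and in this case the proof gives bounds that are independent of the number of functions. For a row $f=(f_1,\dots,f_n)$, write
$$\|T_f\|=\sup\Big\{\Big\|\sum_jT_{f_j}u_j\Big\|_\infty:\ u_j\in H^\infty,\ \sum_j|u_j|^2\le1\Big\}.$$

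\begin{cor}\label{bounds}
Let $f_1,\dots,f_n\in T[H^\infty]$ satisfy $0<\delta^2\le\sum|f_j|^2\le1$ on $\D$, and put
$$M_0=\frac C\delta\exp\big(C\kappa(\delta)^2\|T_f\|^2\big).$$
There is a solution $g=(g_1,\dots,g_n)^t$ of $\sum f_jg_j=1$, lying in every solid space that contains all the $f_j$, such that
$$|g|\le M_0,\qquad |g'|\le\kappa(\delta)M_0|f'|,\qquad \|T_{g_j}\|\le\kappa(\delta)M_0\|T_f\|.$$
\end{cor}

\begin{proof}
Choose $h$ with $|h|\le\kappa(\delta)$. If $|F|_1\le1$, then $\tr(Fhf')=f'(Fh)$ and $|Fh|\le\kappa(\delta)$. So the function \eqref{defG} satisfies $[G]\le\kappa(\delta)\|T_f\|$. Since $|b|\le1/\delta$, Theorem \ref{gronwall} gives the first estimate. The other two follow from \eqref{gprime}, which shows in particular that $T_{g_j}u=-\sum_kT_{f_k}(h_jg_ku)$. The construction of $g$ does not depend on the solid space.
\end{proof}

By \eqref{ident}, the Banach space $T[H^\infty]$ is a Banach algebra under an equivalent norm. The same is true of $\BRV$, normed by $|g(0)|+\sup_\theta V(g,\theta)$.

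\begin{cor}\label{dense}
The point evaluations at points of $\D$ are dense in the maximal ideal spaces of $T[H^\infty]$ and of $\BRV$.
\end{cor}

\begin{proof}
Suppose that a character $\chi$ is not in their closure. Then there are finitely many $f_j$ in the algebra such that $\chi(f_j)=0$ and $\sum|f_j|^2$ is bounded below on $\D$. Applying $\chi$ to the identity $\sum f_jg_j=1$ gives a contradiction.
\end{proof}

The proof of Theorem \ref{corona} is an instance of a general principle: a reduction to a constant that can be carried out over $H^\infty$ can also be carried out over $\cA$.

\begin{thm}\label{transfer}
Let $\cA$ be solid, let $\Gamma\subseteq GL_n(\C)$ be an algebraic subgroup, and let $\pi$ be a rational representation of $\Gamma$ on $\C^d$. Suppose that $f\in\cA^d$ satisfies $f=\pi(h)f(0)$, where $h:\D\to\Gamma$ is analytic and $h$ and $h^{-1}$ are bounded. Then $f=\pi(\Theta)f(0)$ for some $\Theta:\D\to\Gamma$ that is invertible over $\cA$.
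\end{thm}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of $\Gamma$, and let $v=f(0)$. Choose a linear map $\ell:\C^d\to\mathfrak g$ such that $d\pi(\ell w)v=w$ for all $w$ in the subspace $d\pi(\mathfrak g)v$. The vector $\pi(h)^{-1}f'=d\pi(h^{-1}h')v$ lies in this subspace. Let $G$ be a primitive of
$$G'=h\,\ell\big(\pi(h)^{-1}f'\big)\,h^{-1}.$$
Then $G'$ takes values in $\mathfrak g$, and $d\pi(G')f=f'$. The entries of $\pi(h)^{-1}$ are polynomials in those of $h$ and $h^{-1}$, so they are bounded. Hence the entries of $G'$ lie in $\sum_jf_j'H^\infty$, and those of $G$ lie in $\cA$.

The solution $\Theta$ of \eqref{ode} takes values in $\Gamma$, and it is invertible over $\cA$ by Lemma \ref{closed}. The functions $\pi(\Theta)v$ and $f$ both solve $y'=d\pi(G')y$ with $y(0)=v$, so they are equal.
\end{proof}

For example, let $GL_n(\C)$ act on $M_n$ by conjugation. Theorem \ref{transfer} then says that a matrix over $\cA$ which is similar over $H^\infty$ to a constant matrix is also similar over $\cA$ to a constant matrix.

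\section{$T[A]$}

It was shown in \cite[\S2]{AJS} that $T[A]=T[H^\infty]\cap A$. This is a closed subalgebra of the Banach algebra $T[H^\infty]$. To treat it by our method, we have to check that the solutions are continuous up to the boundary.

\begin{thm}\label{TA}
If $f_1,\dots,f_n\in T[A]$ have no common zero in $\overline\D$, then \eqref{main} has a solution with $g_1,\dots,g_n\in T[A]$. Consequently, the maximal ideal space of $T[A]$ is $\overline\D$.
\end{thm}

\begin{proof}
The maximal ideal space of $A$ is $\overline\D$, so we can choose the column $h$ in \eqref{defG} with entries in $A$. Define
$$\Theta_0=I,\qquad \Theta_{k+1}(z)=-\int_0^z h(t)f'(t)\Theta_k(t)\,dt.$$
Each $T_{f_j}$ maps $A$ into $A$, so by induction the entries of $\Theta_k$ are in $A$. For $\lambda\in\C$, the Picard series $\sum\lambda^k\Theta_k$ converges locally uniformly on $\D$ to the solution of \eqref{ode} with $\lambda G$ in place of $G$. By Theorem \ref{gronwall}, these solutions are uniformly bounded for $|\lambda|=2$. Cauchy's estimates in $\lambda$ show that $2^k\sup_\D|\Theta_k|$ is bounded.

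Thus $\Theta=\sum\Theta_k$ converges uniformly on $\D$, and its entries are in $A$. The solution $g=\Theta b$ constructed in Theorem \ref{corona} therefore has entries in $T[H^\infty]\cap A=T[A]$.

Finally, suppose that a character of $T[A]$ is not evaluation at any point of $\overline\D$. By compactness, its kernel contains finitely many functions with no common zero in $\overline\D$. By what we have just proved it then contains $1$, which is impossible.
\end{proof}

\section{Problems}

We close with three questions raised by these results. The conclusion \eqref{main} makes sense for arbitrary bounded data, but we use the hypothesis $f_j\in T[H^\infty]$ to keep the solutions bounded.

\begin{prob}
Let $f_1,\dots,f_n\in H^\infty$, with $\sum|f_j|^2$ bounded below. Must \eqref{main} have a solution with $g_1,\dots,g_n\in H^\infty$?
\end{prob}

A positive answer would give the corona theorem in $H^\infty\cap\{g:\ g'\in L^p(\mu)\}$ for every $p\ge1$ and every measure $\mu$, whether or not the second space consists of bounded functions.

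Proposition \ref{sharp} shows that the estimate in Theorem \ref{gronwall} has the right order. It does not show that the solutions in Corollary \ref{bounds} are the smallest possible.

\begin{prob}
For fixed $\delta$, can the constant $M_0$ in Corollary \ref{bounds} be replaced by one that grows polynomially in $\|T_f\|$?
\end{prob}

Treil \cite{Tre} proved that if $f_1,f_2\in H^\infty$ and $|f_1|+|f_2|$ is bounded below, then $f_1+gf_2$ is invertible for some $g\in H^\infty$. When our method is applied to this problem it leads to a Riccati equation, whose solutions may have poles.

\begin{prob}
Does Treil's theorem hold in $T[H^\infty]$, or in $\BRV$?
\end{prob}

\end{document}
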